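\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\diag}{{\rm diag}}

\title{Asymptotic spectra of arbitrary banded block Toeplitz matrices:\\
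partial limits and failure of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
All partial limits of the spectra and eigenvalue distributions of banded block Toeplitz matrices are determined, with no hypothesis on the symbol. For tridiagonal matrices with blocks of size at most $2$, both limits always exist. For blocks of size $3$ neither need exist, even if the transfer matrix is invertible and has generically simple spectrum. The eigenvalue distributions always converge along the residue classes of a suitable period once a set of density zero is removed, and nothing has to be removed if the entries are algebraic or the spectral curve is irreducible. Examples show that neither the period nor the exceptional set can be avoided.
\hfill MSC2020: 15B05, 47B35, 30C15, 11B37
\end{abstract}

\section{Overview}

The objects studied here are the banded block Toeplitz matrices and their symbols
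\begin{equation}
\label{eq-H}
H_N\;=\;\big(V_{j-i}\big)_{1\leq i,j\leq N}\;,
\qquad
H(z)\;=\;\sum_{|k|\leq \ell}V_k\,z^k\;,
\end{equation}
where the $V_k\in\CM^{L\times L}$ are arbitrary for $|k|\leq\ell$ and vanish otherwise. The tridiagonal case, written $H(z)=Rz^{-1}+V+Tz$, describes a non-hermitian chain with open boundaries. One wants to know the limit of $\spec(H_N)$ in the Hausdorff metric and the weak limit of the normalized eigenvalue counting measures $\mu_N$.

For $L=1$ both limits exist, by theorems of Schmidt and Spitzer \cite{SS} and Hirschman \cite{Hir}. The basic result for $L\geq 2$ is due to Widom \cite{Wid}. To describe it in the tridiagonal case with invertible $R$ and $T$, order the $2L$ zeros of $z\mapsto\det(H(z)-E\one)$ by modulus. Let $\Lambda_W$ be the set of $E$ for which the middle two have equal modulus, and let $\Gamma_W\subset\CM\setminus\Lambda_W$ be the zero set of the function $q_{I_0}$ recalled in \eqref{eq-q}. If $\Lambda_W$ is a null set and $\Gamma_W$ is finite, then the spectra converge to $\Lambda_W\cup\Gamma_W$. Delvaux \cite{Del} characterized the limit measure by an equilibrium problem and discussed degenerate cases. Koekenbier and Schulz-Baldes \cite{KS1} proved convergence by transfer matrices under four hypotheses, of which the first two are the following.

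\vspace{.2cm}

\noindent {\bf Hypothesis A:} {\it $\det(R)\det(T)\neq 0$.}

\vspace{.1cm}

\noindent {\bf Hypothesis B:} {\it The zeros of $z\mapsto\det(H(z)-E\one)$ are simple for all but finitely many $E$.}

\vspace{.2cm}

\noindent Their Hypotheses C and D ensure that $\Lambda_W$ and $\Gamma_W$ have no interior. Later they treated local perturbations \cite{KS2} and singular $R$ and $T$ \cite{KS3}, again under technical conditions. Such conditions fail in natural models, for instance in the symplectic symmetry class \cite{KOS,KP,XHY}. A remark at the end of Section~4.7 of \cite{KS1} anticipates a statement along subsequences when C and D fail. To my knowledge, however, there is no description of the limits for a general symbol, and it has not been decided whether they exist. For symbols with slowly varying coefficients, Shapiro \cite{Sha} recently gave an example in which $\mu_N$ diverges.

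This work settles both questions. The polynomials $P_N(E)=\det(H_N-E\one)$ form a linear recurrence sequence. The zeros of such sequences are described by the theorem of Beraha, Kahane and Weiss \cite{BKW} and its extensions \cite{Sok,BO}, provided that no two dominant characteristic roots have a constant ratio of modulus $1$. The normal family and potential arguments below come from this circle of ideas and from \cite{Wid}. To remove the proviso, all roots with constant ratios, of whatever modulus, are merged into one term. Its coefficient is a sequence of vectors, whose size determines the limit curves and whose direction determines the outliers.

Let us state the results. Section~\ref{sec-Setup} constructs from the symbol a finite branched covering $\pr:X\to\CM$ and an expansion, valid for large $N$,
\begin{equation}
\label{eq-Exp}
P_N\circ\pr\;=\;\sum_{j=1}^J g_j^N\,F_j(N)\;,
\qquad
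F_j(N)\;=\;\sum_{\kappa,k}N^k\,\kappa^N\,c_{j,\kappa,k}\;.
\end{equation}
The $g_j$ are holomorphic on $X$ and no quotient of two of them is constant. The second sum is finite, the $\kappa$ are constants with $0<|\kappa|\leq 1$, and the $c_{j,\kappa,k}$ lie in a finite-dimensional normed space $\Ww$ of meromorphic functions on $X$. Call an infinite set $\Nn\subset\NM$ {\it regular} if, as $N\to\infty$ in $\Nn$,
$$
\|F_j(N)\|^{1/N}\;\to\;\rho_j\in[0,1]\quad\mbox{for all }j\;,
\qquad
\CM\,F_j(N)\;\to\;\CM\,f_j\quad\mbox{whenever }\rho_j>0\;,
$$
the second limit being taken in the projective space of $\Ww$. By compactness, every infinite subset of $\NM$ contains a regular set. Associated to it are
\begin{align}
U&\;=\;\max_j\,\rho_j|g_j|\;,
&
\Omega_j&\;=\;\big\{x\in X:\,U(x)>0\,,\;\rho_k|g_k(x)|<U(x)\mbox{ for }k\neq j\big\}\;,
\label{eq-U}
\\
\Lambda&\;=\;\pr\Big(X\setminus\bigcup_j\Omega_j\Big)\;,
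&
\Gamma&\;=\;\bigcup_{j:\,\rho_j>0}\pr\big(\{x\in\Omega_j:\,f_j(x)=0\}\big)\;.
\nonumber
\end{align}

\begin{theorem}
\label{thm-Main}
Let $H$ be any symbol \eqref{eq-H} and let $\Nn$ be regular. Then $U(x)$ depends only on $E=\pr(x)$, and along $\Nn$
$$
\spec(H_N)\;\to\;\Lambda\cup\Gamma\;,
\qquad
\mu_N\;\to\;\mu\;=\;\frac{1}{2\pi L}\,\Delta\log U\;.
$$
The set $\Lambda$ is the support of $\mu$ and is a finite union of analytic arcs and points. The set $\Gamma$ is finite.
\end{theorem}

This describes every partial limit. It also gives a necessary and sufficient condition for the convergence of $\mu_N$ (Proposition~\ref{prop-Crit}), and it contains the main theorem of \cite{KS1} (Corollary~\ref{coro-Widom}). The next result says how the limit depends on the subsequence.

\begin{theorem}
\label{thm-Period}
For every symbol \eqref{eq-H} there is a period $m\geq 1$ with the following properties.
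\begin{enumerate}
\item[{\rm (i)}] There is a set $\Zz\subset\NM$ of density zero such that $\mu_N$ converges along $(r+m\NM)\setminus\Zz$ for each $r$.
\item[{\rm (ii)}] If the entries of the $V_k$ are algebraic numbers, one can take $\Zz=\emptyset$.
\item[{\rm (iii)}] If the Laurent polynomial $\det(H(z)-E\one)$ in $z$ is irreducible over $\CM(E)$, then both $\mu_N$ and $\spec(H_N)$ converge along each $r+m\NM$.
\item[{\rm (iv)}] Let $H$ be tridiagonal with {\rm Hypothesis A}, and let $\Gg$ be the multiplicative group generated by the quotients of two eigenvalues of $R$ and the quotients of two eigenvalues of $T$. If $\Gg$ meets the unit circle $\TM$ only in $1$, then $\mu_N$ and $\spec(H_N)$ converge along $\NM$, for every $V$.
\end{enumerate}
\end{theorem}

Item (iv) applies, for example, whenever $R$ and $T$ have positive eigenvalues. One would like to drop all hypotheses and still have convergence along $\NM$. For tridiagonal matrices this is possible exactly up to block size $2$.

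\begin{theorem}
\label{thm-Two}
Let $H$ be tridiagonal with $L\leq 2$. Then $\spec(H_N)$ and $\mu_N$ converge. If $L=2$ and {\rm Hypothesis A} holds, the limit of the spectra is a union of two line segments when $R,V,T$ have a common eigenvector. Otherwise it is $\Lambda_W\cup\Gamma_W$, and $\Gamma_W$ has at most two points.
\end{theorem}

\begin{theorem}
\label{thm-Three}
For every $L\geq 3$ and each of the following properties, there is a real tridiagonal symbol which satisfies {\rm Hypotheses A} and {\rm B} and has that property.
\begin{enumerate}
\item[{\rm (a)}] The entries are integers and $\mu_N$ diverges. For $L=3$ one can take
\begin{equation}
\label{eq-Int}
R=\begin{pmatrix}0&1&0\\-4&2&1\\0&-8&6\end{pmatrix},\qquad
V=\begin{pmatrix}0&2&0\\8&0&2\\0&16&0\end{pmatrix},\qquad
T=\begin{pmatrix}6&1&0\\-4&4&1\\0&-8&0\end{pmatrix},
\end{equation}
for which the limits along $N\equiv1$ and $N\not\equiv 1\pmod 6$ differ.
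\item[{\rm (b)}] Along every arithmetic progression, $\mu_N$ has uncountably many limit points.
\item[{\rm (c)}] The entries are rational, and $\spec(H_N)$ diverges along every arithmetic progression, even after removal of any set of density zero.
\end{enumerate}
\end{theorem}

Thus Hypotheses C and D cannot be removed from the theorem of \cite{KS1}, not even at the price of changing the limit set. In Theorem~\ref{thm-Period}, the period is needed by (a), the set $\Zz$ is needed by (b), and items (i) and (ii) do not extend to the spectra by (c). Example~\ref{ex-Irr} shows that the period is needed in (iii) as well.

Section~\ref{sec-Setup} derives the expansion \eqref{eq-Exp}. Theorems~\ref{thm-Main} and \ref{thm-Period} are proved in Sections~\ref{sec-Limits} and \ref{sec-Period}. Section~\ref{sec-Appl} applies them to small blocks and contains the proofs of Theorems~\ref{thm-Two} and \ref{thm-Three}.

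\section{Set-up and basic properties}
\label{sec-Setup}

\subsection{The symbol and its zeros}

Write
$$
D(z,E)\;=\;\det(H(z)-E\one)\;=\;\sum_{k=-p_-}^{p_+}D_k(E)\,z^k\;,
$$
where the two extreme coefficients are non-zero polynomials. The polynomial $D_0$ has degree $L$ and all other $D_k$ have smaller degree. Hence $p_\pm\geq 0$, and as $E\to\infty$ exactly $p_-$ zeros of $D(\cdot,E)$ tend to $0$ while the other $p_+$ tend to $\infty$.

Let $\KM$ be the splitting field of $z^{p_-}D(z,E)$ over $\CM(E)$. It is the field of meromorphic functions on a compact Riemann surface $\overline X$, and $E$ defines a meromorphic function $\pr$ on $\overline X$. Set $X=\pr^{-1}(\CM)$. This surface is connected, and the Galois group of $\KM$ acts transitively on each fibre of $\pr$. Functions of $E$ are viewed as functions on $X$ without change of notation. Let $z_1,\ldots,z_{p_-+p_+}\in\KM$ be the zeros of $D$, repeated according to multiplicity. For each index set $I$ of cardinality $p_-$, put as in \cite{Wid}
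$$
G_I\;=\;(-1)^{p_+}D_{p_+}\prod_{i\notin I}z_i\;=\;(-1)^{p_-}D_{-p_-}\prod_{i\in I}z_i^{-1}\;.
$$

\subsection{Compound transfer matrices}

Variants of the next lemma are well known, see \cite{Mol,KS3,Sha}. A proof is included because no invertibility may be assumed.

\begin{lemma}
\label{lem-Compound}
There are a coordinate vector $e$ and a square matrix $\Aa^E$, whose entries are integer polynomials in $E$ and the entries of the $V_k$, such that
$$
P_N(E)\;=\;e^*(\Aa^E)^Ne\;.
$$
The non-zero eigenvalues of $\Aa^E$ over $\KM$, with multiplicity, are the $G_I$.
\end{lemma}

\noindent {\bf Proof.} Consider first a tridiagonal block Toeplitz matrix $\Mm_N$ with blocks $R,V,T$ of some size $M$. If $T$ is invertible, set
\begin{equation}
\label{eq-Tra}
\Tt\;=\;\begin{pmatrix}-T^{-1}V&-T^{-1}R\\ \one&0\end{pmatrix}\;,
\qquad
\Aa\;=\;\det(-T)\,{\textstyle\bigwedge^M}\Tt\;,
\qquad
e\;=\;e_1\wedge\ldots\wedge e_M\;.
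\end{equation}
Let $\Psi_{n+1}$ be the upper left block of $\Tt^n$. For generic blocks, Gaussian elimination in $\Mm_N$ has the pivots $-T\Psi_{n+1}\Psi_n^{-1}$. Therefore
\begin{equation}
\label{eq-Det}
\det(\Mm_N)\;=\;\det(-T)^N\det(\Psi_{N+1})\;=\;e^*\Aa^Ne\;.
\end{equation}
Each $M\times M$ minor of $\Tt$ is zero or, up to sign, a maximal minor of $T^{-1}(T,V,R)$. So each entry of $\Aa$ is zero or, up to sign, a maximal minor of $(T,V,R)$. This defines $\Aa$ for all blocks, and $\det(\Mm_N)=e^*\Aa^Ne$ persists by continuity.

For invertible $T$, the eigenvalues of $\Aa$ are $\det(-T)$ times the products of $M$ of the $2M$ zeros of $d(z)=\det(R+Vz+Tz^2)$. In general, suppose that $d(z)=d_0\,z^{M-p_-}\prod_{i=1}^{p_-+p_+}(z-z_i)$ with $d_0\neq0$, $z_i\neq0$ and $p_\pm\geq0$, and replace $T$ by $T+\epsilon\one$. As $\epsilon\to0$, there are $M-p_-$ zeros tending to $0$ and $M-p_+$ zeros tending to $\infty$. The product of the latter, times $\det(-T-\epsilon\one)$, tends to $(-1)^{p_+}d_0$. An eigenvalue therefore has a non-zero limit exactly if it involves all diverging zeros and no vanishing one. The limit is then $(-1)^{p_+}d_0$ times a product of $p_+$ of the $z_i$.

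It remains to reduce \eqref{eq-H} to the tridiagonal case. Let $Z$ be the nilpotent block shift on $(\CM^L)^\ell$, let $B$ be the inclusion of the first summand, and let $C_\pm=(V_{\pm1},\ldots,V_{\pm\ell})$. Then $V_{\pm k}=C_\pm Z^{k-1}B$ for $k\geq1$. Consider the tridiagonal symbol
$$
\Mm(z)\;=\;\begin{pmatrix}V_0-E\one&C_+&C_-\\-zB&\one-zZ&0\\-z^{-1}B&0&\one-z^{-1}Z\end{pmatrix}\;.
$$
Its last two diagonal blocks have determinant $1$, and their Schur complement is $H(z)-E\one$. Replacing $z$ by the shift $(\delta_{j,i+1})_{i,j}$ on $\CM^N$ and $z^{-1}$ by its adjoint, the same computation gives the Schur complement $H_N-E\one$. Hence $\det\Mm(z)=D(z,E)$ and $\det(\Mm_N)=P_N(E)$.
\hfill $\Box$

\vspace{.2cm}

Suppose for the moment that $H$ is tridiagonal with Hypothesis A, so that $p_\pm=L$. Let $\Tt^E$ be the matrix \eqref{eq-Tra} with $V-E\one$ in place of $V$. It is conjugate to the transfer matrix of \cite{KS1}, and its eigenvalues are the $z_i$. If a contour $\gamma_I$ separates the $z_i$ with $i\in I$ from the others, let $\Rr_I$ be the corresponding Riesz projection, $(\Rr_I)_{21}$ its lower left block, and
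\begin{equation}
\label{eq-q}
q_I(E)\;=\;\det\Big(\oint_{\gamma_I}\frac{dz}{2\pi\imath\,z}\,(H(z)-E\one)^{-1}\Big)\;=\;\frac{\det\big((\Rr_I)_{21}\big)}{\det(T)}\;.
\end{equation}
For $E\notin\Lambda_W$, let $I_0$ label the $L$ zeros of smallest modulus. Now $\Psi_{N+1}=((\Tt^E)^{N+1})_{21}$ and $(\one-\Rr_I)_{21}=-(\Rr_I)_{21}$. Inserting the spectral decomposition of $\bigwedge^L\Tt^E$ in \eqref{eq-Det} thus gives Widom's formula (\cite[Theorem~6.2]{Wid}, \cite[Theorem~31]{KS1})
\begin{equation}
\label{eq-Widom}
P_N\;=\;\sum_I q_I\,G_I^{N+1}
\end{equation}
at all $E$ with simple zeros. Whether or not the zeros are simple, $G_{I_0}$ is a simple and strictly dominant eigenvalue of $\det(-T)\bigwedge^L\Tt^E$ for $E\notin\Lambda_W$. Hence
\begin{equation}
\label{eq-Top}
G_{I_0}^{-N-1}P_N\;\to\;q_{I_0}\qquad\mbox{locally uniformly on }\CM\setminus\Lambda_W\;.
\end{equation}

\subsection{Merging the resonant terms}

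Return to a general symbol. The Jordan decomposition of $\Aa^E$ over $\KM$ gives, for large $N$,
$$
P_N\;=\;\sum_{G}\sum_{k\geq0}c_{G,k}\,N^k\,G^N\;,\qquad c_{G,k}\in\KM\;,
$$
where $G$ runs through the distinct $G_I$ and the sum is finite. Each $G$ is holomorphic on $X$, being an eigenvalue of a polynomial matrix. Call $G$ {\it active} if some $c_{G,k}$ is non-zero. The active $G$ and their coefficients can be computed from the partial fraction expansion of $e^*(\one-t\Aa^E)^{-1}e$ in $t$.

Declare two active functions equivalent if their quotient is constant. In each of the $J$ classes choose an element $g_j$ of largest modulus, and write the members of the class as $G=\kappa g_j$. This is the expansion \eqref{eq-Exp}, with $\Ww$ the complex span of the $c_{G,k}$ and an arbitrary fixed norm. The rational function $\sum_NF_j(N)t^N$ has a pole at $t=1$ and none in the open unit disc, so
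\begin{equation}
\label{eq-Limsup}
\limsup_{N\to\infty}\,\|F_j(N)\|^{1/N}\;=\;1\;.
\end{equation}

\section{Partial limits of the spectra}
\label{sec-Limits}

\subsection{Limits along regular sets}

\begin{lemma}
\label{lem-Harm}
Let $\rho_1,\ldots,\rho_J\geq0$ be not all zero, and define $U$ and $\Omega_j$ by \eqref{eq-U}. Then $Y=X\setminus\bigcup_j\Omega_j$ is a closed null set. It consists exactly of the points near which $\log U$ is not harmonic.
\end{lemma}

\noindent {\bf Proof.} The set $Y$ is contained in the union of the zeros of the $g_j$ and the sets $\{\rho_j|g_j|=\rho_k|g_k|\}$ with $j\neq k$ and $\rho_j\rho_k>0$. These are null sets because $g_j/g_k$ is not constant. On $\Omega_j$ the function $\log U=\log(\rho_j|g_j|)$ is harmonic. Now let $x\in Y$ and suppose that $\log U$ is harmonic near $x$. Then $U(x)>0$, so the maximum defining $U(x)$ is attained by two indices $j\neq k$. The minimum principle, applied to $\log U-\log(\rho_j|g_j|)\geq0$ and likewise for $k$, gives $\rho_j|g_j|=U=\rho_k|g_k|$ near $x$. This makes $g_j/g_k$ constant, a contradiction.
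\hfill $\Box$

\begin{lemma}
\label{lem-Conv}
Let $\Nn$ be regular and $\rho_j>0$. Normalize $\|f_j\|=1$ and choose $\gamma_N\in\CM$ with $|\gamma_N|=\|F_j(N)\|$ and $F_j(N)/\gamma_N\to f_j$. Then $f_j$ is holomorphic on $\Omega_j$, and along $\Nn$
$$
\frac{P_N}{\gamma_N\,g_j^N}\;\to\;f_j\qquad\mbox{locally uniformly on }\Omega_j\;.
$$
\end{lemma}

\noindent {\bf Proof.} The poles of the elements of $\Ww$ form a finite set. On a compact subset of $\Omega_j$ avoiding them, the $j$th term of \eqref{eq-Exp} divided by $\gamma_Ng_j^N$ tends to $f_j$ uniformly. For $k\neq j$, the $k$th term divided by $\gamma_Ng_j^N$ is bounded by a constant times
$$
\left(\frac{\|F_k(N)\|^{1/N}\,|g_k|}{\|F_j(N)\|^{1/N}\,|g_j|}\right)^N\;,
$$
which tends to $0$ uniformly by the definition of $\Omega_j$. The functions $P_N/(\gamma_Ng_j^N)$ are holomorphic on all of $\Omega_j$, so the maximum principle extends the uniform convergence across the poles.
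\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{thm-Main}. All spectra lie in the disc of radius $\sum_k\|V_k\|$. In particular $|P_N(E)|\geq1$ for large $|E|$, so by \eqref{eq-Exp} not all $\rho_j$ vanish. Each $f_j$ is a non-zero element of $\KM$ and hence has finitely many zeros. Thus $\Gamma$ is finite, and Lemmas~\ref{lem-Harm} and \ref{lem-Conv} give
\begin{equation}
\label{eq-Root}
|P_N|^{1/N}\;\to\;U\qquad\mbox{on an open subset of $X$ of full measure}\;.
\end{equation}
Since $P_N$ is Galois invariant and $U$ is continuous, $U$ is Galois invariant. It is therefore a continuous function of $E$.

The potentials
$$
u_N(E)\;=\;\frac{1}{LN}\log|P_N(E)|\;=\;\int\log|E-w|\;\mu_N(dw)
$$
are bounded in $L^2$ on every disc. Hence the almost everywhere convergence \eqref{eq-Root} implies $u_N\to L^{-1}\log U$ in $L^1_{\rm loc}$. Taking Laplacians gives $\mu_N\to\mu$, and $L^{-1}\log U$ is the logarithmic potential of $\mu$. In particular, $\mu$ determines $U$.

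The function $\log U$ is harmonic near $x\in X$ if and only if it is harmonic near $\pr(x)$ as a function of $E$. At branch points this follows from the removable singularity theorem. By Lemma~\ref{lem-Harm}, $Y=\pr^{-1}({\rm supp}\,\mu)$, and so $\Lambda={\rm supp}\,\mu$. The set $Y$ is defined by equations and inequalities between moduli of rational functions on an algebraic curve. Hence $\Lambda$ is a compact semialgebraic null set, and therefore a finite union of analytic arcs and points.

By weak convergence, every neighbourhood of a point of ${\rm supp}\,\mu$ meets $\spec(H_N)$ for all large $N\in\Nn$. If $E\notin\Lambda$, then any $x\in\pr^{-1}(E)$ lies in some $\Omega_j$, and Hurwitz's theorem applies by Lemma~\ref{lem-Conv}. If $f_j(x)=0$, every neighbourhood of $E$ meets $\spec(H_N)$ for all large $N\in\Nn$. If $f_j(x)\neq0$, some neighbourhood of $E$ is eventually free of eigenvalues. So the upper and lower limits of the sets $\spec(H_N)$ both equal $\Lambda\cup\Gamma$. Within a fixed compact disc this is Hausdorff convergence.
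\hfill $\Box$

\subsection{Criteria for convergence and Widom's theorem}

Let $\Omega_j^*$ be the sets \eqref{eq-U} for the weights $\rho_1=\ldots=\rho_J=1$, and call $j$ {\it dominant} if $\Omega_j^*\neq\emptyset$. Item (b) below is the situation of the Beraha-Kahane-Weiss theorem.

\begin{proposition}
\label{prop-Crit}
{\rm (a)} The measures $\mu_N$ converge if and only if $\|F_j(N)\|^{1/N}\to1$ for every dominant $j$. The limit is then $(2\pi L)^{-1}\Delta\log\max_j|g_j|$.

\noindent {\rm (b)} If no $\kappa\in\TM\setminus\{1\}$ occurs in $F_j$ for any dominant $j$, then $\mu_N$ and $\spec(H_N)$ converge.
\end{proposition}

\noindent {\bf Proof.} If the condition in (a) holds, every regular set has $U=|g_j|$ on $\Omega_j^*$. These sets have dense union, so $U=\max_j|g_j|$ and all partial limits of $\mu_N$ agree. If the condition fails for a dominant $j$, then by \eqref{eq-Limsup} there are regular sets with $\rho_j=1$ and with $\rho_j<1$. Their functions $U$ differ on $\Omega_j^*$, and hence so do their limit measures.

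In case (b), one has $N^{-k}F_j(N)\to c_{j,1,k}\neq0$ for each dominant $j$ and a suitable $k$. So (a) applies, and $\Lambda$ is the same for all regular sets. By Lemma~\ref{lem-Harm} the sets $\Omega_j^*\subset\Omega_j$ cover $X\setminus\pr^{-1}(\Lambda)$. As $\CM f_j=\CM c_{j,1,k}$, also $\Gamma$ is the same for all regular sets.
\hfill $\Box$

\begin{corollary}[\cite{Wid,KS1}]
\label{coro-Widom}
Let $H$ be tridiagonal with {\rm Hypothesis A}. If $\Lambda_W$ and $\Gamma_W$ have empty interior, then $\mu_N$ converges and $\spec(H_N)\to\Lambda_W\cup\Gamma_W$.
\end{corollary}

\noindent {\bf Proof.} Take any regular set. By \eqref{eq-Top} and \eqref{eq-Root}, $U=\max_I|G_I|$ on a dense set, and hence everywhere. By \eqref{eq-Top} and Hurwitz's theorem, the part of the limit set outside $\Lambda_W$ is $\Gamma_W$. A point lies in $\Lambda_W$ exactly if two index sets attain the maximum there. If $\log U$ were harmonic near such a point, the minimum principle would show that both attain it on a neighbourhood, which is excluded. Thus $\Lambda_W\subset\Lambda$.
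\hfill $\Box$

\begin{remark}
{\rm Theorem~\ref{thm-Main} and Proposition~\ref{prop-Crit} only use that the spectra are uniformly bounded and that $P_N=e^*(\Aa^E)^Ne$ with a polynomial matrix $\Aa^E$, whose characteristic polynomial then defines $\KM$. They therefore also hold for rational symbols without poles on $\TM$. Indeed, such symbols have coefficients $V_{\pm k}=C_\pm Z_\pm^{k-1}B_\pm$, and the reduction of $P_N$ in Lemma~\ref{lem-Compound} still works because the shift on $\CM^N$ is nilpotent.}
\hfill $\diamond$
\end{remark}

\section{Convergence along arithmetic progressions}
\label{sec-Period}

\subsection{Period and frequencies of a symbol}

Let $\Kk\subset\TM$ be the group generated by the phases $\kappa/|\kappa|$ of the constants in \eqref{eq-Exp}. The period $m$ is defined as the order of its torsion subgroup. Then $\Kk^m=\{\omega^m:\omega\in\Kk\}$ is free abelian, with a basis $\theta_1,\ldots,\theta_d$. By Weyl's theorem, $\theta^n=(\theta_1^n,\ldots,\theta_d^n)$ is equidistributed in $\TM^d$.

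\begin{lemma}
\label{lem-Trig}
Fix $j$ and $r$. Either $F_j(r+mn)=0$ for all $n$, or there are $\sigma>0$, $k\geq0$ and a non-zero $\Ww$-valued trigonometric polynomial $\Phi$ on $\TM^d$ such that
$$
F_j(r+mn)\;=\;n^k\sigma^n\big(\Phi(\theta^n)+\Oo(n^{-1})\big)\;.
$$
\end{lemma}

\noindent {\bf Proof.} Collecting equal powers $\nu=\kappa^m$ gives
\begin{equation}
\label{eq-Nu}
F_j(r+mn)\;=\;\sum_\nu b_\nu(n)\,\nu^n
\end{equation}
with distinct $\nu$ and non-zero $\Ww$-valued polynomials $b_\nu$. If the sum is not empty, let $\sigma=\max|\nu|$ and let $k$ be the largest degree of a $b_\nu$ with $|\nu|=\sigma$. The numbers $\nu/\sigma$ with $|\nu|=\sigma$ are distinct elements of $\Kk^m$, so they correspond to distinct characters of $\TM^d$. Let $\Phi$ be the sum of these characters, each multiplied by the coefficient of $n^k$ in $b_\nu$.
\hfill $\Box$

\vspace{.2cm}

The algebraic case rests on a known consequence of the subspace theorem, see \cite{Eve}. A full proof is in the appendix of \cite{FH}, for algebraic integers $\nu$ with $\max|\nu|>1$. The form below follows upon multiplying $a(n)$ by the $n$th power of a suitable integer.

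\begin{theorem}[\cite{Eve,FH}]
\label{thm-Growth}
Let $a(n)=\sum_\nu a_\nu(n)\nu^n$ be a finite non-empty sum, where the $\nu$ are non-zero algebraic numbers, no quotient of two of them is a root of unity, and the $a_\nu$ are non-zero polynomials with algebraic coefficients. Then $|a(n)|^{1/n}\to\max|\nu|$.
\end{theorem}

\noindent {\bf Proof} of Theorem~\ref{thm-Period}. Set $\rho_j^{(r)}=0$ in the first case of Lemma~\ref{lem-Trig} and $\rho_j^{(r)}=\sigma^{1/m}$ in the second. By Theorem~\ref{thm-Main}, $\mu_N$ converges along any set on which $\|F_j(N)\|^{1/N}\to\rho^{(r)}_j$ for all $j$.

(i) For each $\Phi$ in Lemma~\ref{lem-Trig}, the set of $n$ with $\|\Phi(\theta^n)\|<n^{-1/2}$ has density zero. Indeed, for every $\delta>0$ its upper density is at most the Haar measure of the closed set $\{\|\Phi\|\leq\delta\}$. As $\delta\to0$, this tends to the measure of the zero set of $\Phi$, which is $0$. Let $\Zz$ consist of the corresponding numbers $r+mn$, for all $j$ and $0\leq r<m$. Outside $\Zz$, the main term in Lemma~\ref{lem-Trig} dominates the error, so $\|F_j(N)\|^{1/N}\to\rho_j^{(r)}$.

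(ii) Here $\Aa^E$ has entries in $\overline\QM[E]$, so all $G$ and $c_{G,k}$ are algebraic over $\overline\QM(E)$. They take algebraic values at all but finitely many $x$ with $\pr(x)\in\overline\QM$. In particular the $\kappa$ are algebraic. Choose such an $x$ which is not a pole of any element of $\Ww$ and at which no $b_\nu$ in \eqref{eq-Nu} becomes the zero polynomial. No quotient of two different $\nu$ is a root of unity, because $\Kk^m$ is torsion free. If \eqref{eq-Nu} is not empty, Theorem~\ref{thm-Growth} gives $|F_j(r+mn)(x)|^{1/n}\to\sigma$. Evaluation at $x$ is a bounded functional on $\Ww$, so together with Lemma~\ref{lem-Trig} this yields $\|F_j(r+mn)\|^{1/n}\to\sigma$.

(iii) The Galois group acts transitively on the $z_i$, so they all have the same norm in $\CM(E)$. Each $\kappa$ is a quotient $G_I/G_{I'}=\prod_{i\in I'}z_i/\prod_{i\in I}z_i$ with $|I|=|I'|$. Taking norms gives $\kappa^{[\KM:\CM(E)]}=1$. Hence $d=0$ and each $\Phi$ is a non-zero constant. So every $r+m\NM$ is regular.

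(iv) Let $r_i$ and $t_i$ be the eigenvalues of $R$ and $T$. Substituting $z=\zeta/E$ and $z=E\zeta$ in $\det(R+(V-E\one)z+Tz^2)$ shows that, as $E\to\infty$, the zeros are asymptotic to $r_i/E$ and $E/t_i$. If $G_I/G_{I'}$ is constant, then $I$ and $I'$ must contain equally many large zeros, and the constant lies in $\Gg$. So Proposition~\ref{prop-Crit}(b) applies.
\hfill $\Box$

\vspace{.2cm}

The proof of (i) also explains the behaviour of the spectra along $(r+m\NM)\setminus\Zz$. The set $\Lambda$ is fixed. The outliers follow the zeros of the functions $\Phi(\theta^n)$, and so may move quasi-periodically.

\subsection{An irreducible symbol without a limit}

\begin{example}
\label{ex-Irr}
{\rm
Let $\alpha(\zeta)=(\zeta+2)(\zeta+3)(\zeta-20)$, $\beta(\zeta)=(\zeta-4)(\zeta-5)(\zeta-6)$ and
$$
H(z)\;=\;\begin{pmatrix}0&z^{-1}\beta(z^2)\\ z^{-3}\alpha(z^2)&0\end{pmatrix}\;.
$$
Then $D=E^2-z^{-4}\alpha(z^2)\beta(z^2)$ is irreducible, since $\alpha(z^2)\beta(z^2)$ has simple zeros. Only odd powers of $z$ occur, so $H_N$ maps vectors supported on odd sites to vectors supported on even sites. Hence $0\in\spec(H_N)$ for all odd $N$.

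For $N=2n$, separating even and odd sites splits $H_N$ into the sections of length $n$ of
$$
H'(\zeta)=\begin{pmatrix}0&h+84\\h-84&0\end{pmatrix}\;,
\qquad
H''(\zeta)=\begin{pmatrix}0&\beta\\ \zeta^{-2}\alpha&0\end{pmatrix}\;,
$$
where $h=\zeta^2-15\zeta-10-120\zeta^{-1}$, so that $\zeta(h+84)=\beta$ and $\zeta(h-84)=\alpha$. The eigenvalues of $H'_n$ satisfy $E^2=\lambda^2-84^2$ with $\lambda\in\spec(h_n)$. By \cite{SS}, $\spec(h_n)$ converges to the set of $\lambda$ for which the two smallest zeros of $\zeta(h-\lambda)$ have equal modulus. This set does not contain $\pm84$, so $\spec(H_n')$ eventually avoids a neighbourhood of $0$.

For $H''$ at $E=0$, the $|G_I|$ are the products of four of the numbers $2,3,4,5,6,20$. The largest one, $2400$, occurs once. Call the corresponding eigenvalue $G$. By Lemma~\ref{lem-Compound}, $G^{-n}\det(H''_n-E\one)$ converges uniformly near $E=0$. The section of $\beta$ is triangular with diagonal $-120$. By the Jacobi-Trudi identity, the section of $\zeta^{-2}\alpha$ has as determinant, up to sign, the complete symmetric polynomial of degree $n$ in $-2,-3,20$. Hence $2400^{-n}|\det(H''_n)|$ has a positive limit, and $\spec(H_n'')$ also eventually avoids a neighbourhood of $0$.

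Thus $\spec(H_N)$ diverges. This also shows that Theorem~\ref{thm-Two} does not extend to wider bands.
}
\hfill $\diamond$
\end{example}

\section{Applications to tridiagonal matrices with small blocks}
\label{sec-Appl}

\subsection{Blocks of size at most two}

\begin{lemma}
\label{lem-Ratio}
Let $H$ be tridiagonal with $L=2$ and $p_\pm\geq1$. Suppose that $z_i=\kappa z_{i'}$ for some $i\neq i'$ and a constant $\kappa$. Then $p_\pm=2$, and the zeros are $x,\kappa x,y,\kappa y$ with $x/y$ not constant.
\end{lemma}

\noindent {\bf Proof.} Note that $D$ is monic of degree $2$ in $E$ and that $p_\pm\leq2$. Suppose first that $D$ is irreducible in $\CM[z,z^{-1},E]$. Then its zeros are simple, so $\kappa\neq1$. The irreducible polynomials $D(\kappa z,E)$ and $D(z,E)$ share a zero and are monic in $E$, so they coincide. Hence $\kappa^k=1$ whenever $D_k\neq0$. This forces $p_\pm=2$ and $\kappa=-1$, and the zeros are $\pm x,\pm y$.

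Otherwise $D=(E-\lambda_1(z))(E-\lambda_2(z))$ with Laurent polynomials $\lambda_j$. As eigenvalues of $H(z)$, they are of the form $r_jz^{-1}+v_j+t_jz$. If one factor has two zeros, then one tends to $0$ and the other to $\infty$ as $E\to\infty$, so their ratio is not constant. Thus $z_i$ and $z_{i'}$ belong to different factors, say $\lambda_1(\kappa z_{i'})=E=\lambda_2(z_{i'})$. It follows that $\lambda_2(z)=\lambda_1(\kappa z)$. Since $p_\pm\geq1$, this gives $r_1t_1\neq0$ and $p_\pm=2$, and the zeros have the stated form.

In both cases $x/y$ is not constant, because as $E\to\infty$ two zeros tend to $0$ and two to $\infty$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{thm-Two}. If $p_+p_-=0$, there is only one $G_I$. If $p_+p_-\neq0$ and $p_++p_-\leq3$, then one of $p_\pm$ equals $1$, so a quotient of two $G_I$ is a quotient of two zeros. It is not constant, by Lemma~\ref{lem-Ratio} if $L=2$ and by the behaviour at infinity if $L=1$. In these cases Proposition~\ref{prop-Crit}(b) applies.

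There remains the case $L=p_\pm=2$, which is that of Hypothesis A. If $R,V,T$ have a common eigenvector, they are simultaneously triangular, with diagonal entries $r_j,v_j,t_j$. The eigenvalues of $H_N$ are then $v_j+2\sqrt{r_jt_j}\,\cos\frac{k\pi}{N+1}$ for $j=1,2$ and $1\leq k\leq N$, and the claim follows. Assume from now on that there is no common eigenvector. We check the hypotheses of Corollary~\ref{coro-Widom}.

If no two zeros have a constant ratio of modulus $1$, then $\Lambda_W$ is a null set. Otherwise Lemma~\ref{lem-Ratio} shows that $\Lambda_W\subset\pr(\{|x|=|y|\})$, which is again a null set.

Let $E\in\Gamma_W$. By \eqref{eq-q} there is a non-zero vector $v$ such that both $v$ and $\Rr_{I_0}v$ have vanishing lower component. One of $\Rr_{I_0}v$ and $(\one-\Rr_{I_0})v$ is then of the form $\binom{\xi}{0}$ with $\xi\neq0$. It lies in a two-dimensional invariant subspace of $\Tt^E$, whose eigenvalues $\zeta,\zeta'$ are the two smallest or the two largest zeros. So it is annihilated by $\Tt^E-(\zeta+\zeta')\one+\zeta\zeta'(\Tt^E)^{-1}$, which means that
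$$
(E\one-V)\,\xi\;=\;(\zeta+\zeta')\,T\xi\;,
\qquad
R\,\xi\;=\;\zeta\zeta'\,T\xi\;.
$$
If $R=cT$ for a scalar $c$, then $\zeta\zeta'=c$, while the product of all four zeros is $c^2$. The two smallest and the two largest zeros then have the same product, which contradicts $E\notin\Lambda_W$. So $T^{-1}R$ is not scalar, and $\xi$ lies on one of its at most two eigenlines. If the same line occurred for two energies, subtracting the two first equations would give $\xi\in\CM\,T\xi$, and $\xi$ would be a common eigenvector of $R,V,T$. Hence $\Gamma_W$ has at most two points.
\hfill $\Box$

\subsection{A family of models with blocks of size three}

The aim is a symbol whose spectral curve consists of three scalar bands, two of which differ by a rotation of $z$, but which is not triangular in any fixed basis. Choose $\vartheta\in(0,\frac\pi2)$ and $\tau_0>0$ with $\tau_0\neq\cos\vartheta$, and set
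$$
\eta=e^{\imath\vartheta}\;,\qquad c=2\cos\vartheta\;,\qquad\tau_\pm=\pm\imath\sin\vartheta\;,\qquad\chi(\tau)=(\tau-\tau_0)(\tau-\tau_+)(\tau-\tau_-)\;.
$$
For two distinct real numbers $a_1,a_3$, both different from $\tau_0$, let
$$
A=\begin{pmatrix}a_1&1&0\\b_1&a_2&1\\0&b_2&a_3\end{pmatrix}\;,
\qquad
a_2=\tau_0-a_1-a_3\;,\quad b_1=\frac{\chi(a_1)}{a_3-a_1}\;,\quad b_2=\frac{\chi(a_3)}{a_1-a_3}\;.
$$
The characteristic polynomial of $A$ is $(\tau-a_1)(\tau-a_2)(\tau-a_3)-b_1(\tau-a_3)-b_2(\tau-a_1)$. It equals $\chi$, as one sees by comparing the two leading coefficients and the values at $a_1$ and $a_3$. Define
\begin{equation}
\label{eq-Family}
H(z)\;=\;\frac c2\,(z+z^{-1})\,\one+(z-z^{-1})\,K(w)AK(w)^{-1}\;,
\qquad
K(w)=\diag(w,1,w^{-1})\;,\quad w=\frac{z+1}{z-1}\;.
\end{equation}
Because $(z-z^{-1})w^{\pm1}=z\pm2+z^{-1}$, this is a real tridiagonal symbol. With $A_0$, $A_+$, $A_-$ the diagonal, upper and lower parts of $A$, its blocks are
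$$
R=\tfrac c2\one+A-2A_0\;,\qquad V=2(A_+-A_-)\;,\qquad T=\tfrac c2\one+A\;.
$$
The eigenvalues of $H(z)$ are $\lambda_j(z)=\frac c2(z+z^{-1})+\tau_j(z-z^{-1})$ for $j\in\{0,+,-\}$, that is,
$$
\lambda_\pm(z)=\eta^{\pm1}z+\eta^{\mp1}z^{-1}\;,
\qquad
\lambda_0(z)=t_0z+r_0z^{-1}\;,
\qquad t_0=\tfrac c2+\tau_0\;,\quad r_0=\tfrac c2-\tau_0\;.
$$
Here $0<|r_0|<t_0$. Thus $\det(T)=t_0$ and $\det(R)=r_0$, and Hypothesis A holds.

Write $E=x+x^{-1}$ with $|x|\leq1$. The six zeros of $D$ are $x_\pm=\eta^{\mp1}x$, the numbers $\eta^{\mp1}x^{-1}$, and the two solutions $y_1,y_2$ of $\lambda_0(z)=E$. At $E=0$ they are distinct, so Hypothesis B holds. Moreover $|y_1|=|y_2|=|r_0/t_0|^{1/2}<1=|x|$ at $E=0$. Hence on a sufficiently small half-disc $\DM=\{|E|<\epsilon,\ {\rm Im}\,E>0\}$ the zeros are distinct, different from $\pm1$, and satisfy
$$
|y_1|,\,|y_2|\;<\;|x|\;<\;1\;.
$$
On $\DM$ the two index sets $I_\pm$ selecting $\{y_1,y_2,x_\pm\}$ therefore give strictly larger $|G_I|$ than all others. One has $G_{I_\pm}=\eta^{\pm1}g$ with $g=-t_0/x$.

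\begin{lemma}
\label{lem-Q}
There is a holomorphic function $C$ without zeros on $\DM$ such that $q_{I_\pm}=C\,Q_\pm$, where
$$
Q_\pm(E)\;=\;\frac{\tau_\pm-\tau_0}{\tau_\pm}\left(16\,a_1a_3-\frac{(a_1-a_3)^2\,(E^2-c^2)}{(\tau_\pm-a_1)(\tau_\pm-a_3)}\right)\;.
$$
\end{lemma}

\noindent {\bf Proof.} For an eigenvalue $\tau$ of $A$, put $\delta_k=\tau-a_k$. Right and left eigenvectors are
$$
\xi(\tau)=(\delta_1^{-1},\,1,\,b_2\delta_3^{-1})^t\;,
\qquad
\phi(\tau)=(b_1\delta_1^{-1},\,1,\,\delta_3^{-1})^t\;.
$$
Differentiating $\chi(\tau)/(\delta_1\delta_3)=\tau-a_2-b_1/\delta_1-b_2/\delta_3$ gives $\phi^t\xi=\chi'(\tau)/(\delta_1\delta_3)$. At a zero $z$ belonging to $\lambda_j$, the residue of $z^{-1}(H(z)-E\one)^{-1}$ is the rank one matrix
$$
\frac{\big(K(w)\xi(\tau_j)\big)\,\big(K(w)^{-1}\phi(\tau_j)\big)^t}{z\,\lambda_j'(z)\;\phi(\tau_j)^t\xi(\tau_j)}\;.
$$
By \eqref{eq-q}, $q_{I_\pm}$ is the determinant of a sum of three such matrices. It equals the determinant of the three vectors $K\xi$, times the determinant of the three vectors $K^{-1}\phi$, divided by the three denominators. In what follows, non-vanishing holomorphic factors that do not depend on the sign $\pm$ are dropped. Among them are the denominators for $y_1,y_2$ and the factor $x_\pm\lambda_\pm'(x_\pm)=x-x^{-1}$.

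In the variable $w$, the equation $\lambda_j(z)=E$ reads
\begin{equation}
\label{eq-w}
(E-c)\,w-(E+c)\,w^{-1}\;=\;4\tau_j\;.
\end{equation}
Let $w_1,w_2,w$ correspond to $y_1,y_2,x_\pm$. Put $\tau=\tau_\pm$, $\alpha=(E-c)w$ and $\beta=(E+c)w^{-1}$, so that $\alpha-\beta=4\tau$ and $\alpha\beta=E^2-c^2$. Divide the rows of the first determinant by the entries of $\xi(\tau_0)$. Its columns become
$$
(w_1,1,w_1^{-1})\;,\qquad(w_2,1,w_2^{-1})\;,\qquad(\sigma_1w,\,1,\,\sigma_3w^{-1})\;,
\qquad\mbox{where }\;\sigma_k=1+\frac{\tau_0-\tau}{\delta_k}\;.
$$
The first two are linearly independent, and by \eqref{eq-w} they are annihilated by the row vector $(E-c,-4\tau_0,-E-c)$. So the first determinant is proportional to
$$
\sigma_1\alpha-4\tau_0-\sigma_3\beta\;=\;(\tau_0-\tau)\Big(\frac{\alpha}{\delta_1}-\frac{\beta}{\delta_3}-4\Big)\;.
$$
In the same way, the second is proportional to $\sigma_3\alpha-4\tau_0-\sigma_1\beta$, which is the same expression with $\delta_1$ and $\delta_3$ exchanged. The product of the two large brackets is
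$$
\frac{(\alpha-\beta)^2}{\delta_1\delta_3}-4(\alpha-\beta)\frac{\delta_1+\delta_3}{\delta_1\delta_3}+16-\alpha\beta\,\frac{(\delta_1-\delta_3)^2}{\delta_1^2\delta_3^2}
\;=\;
\frac{1}{\delta_1\delta_3}\left(16\,a_1a_3-\frac{(a_1-a_3)^2(E^2-c^2)}{\delta_1\delta_3}\right)\;.
$$
Multiplying by $(\tau_0-\tau)^2$ and dividing by $\phi^t\xi=2\tau(\tau-\tau_0)/(\delta_1\delta_3)$ gives $\frac12Q_\pm$.
\hfill $\Box$

\vspace{.2cm}

By \eqref{eq-Widom} and Lemma~\ref{lem-Q}, for each closed disc in $\DM$ there is an $s_0\in(0,1)$ such that, uniformly on this disc,
\begin{equation}
\label{eq-Osc}
\frac{P_N}{C\,g^{N+1}}\;=\;\eta^{N+1}Q_++\eta^{-N-1}Q_-+\Oo(s_0^N)\;.
\end{equation}

\subsection{Failure of convergence}

\noindent {\bf Proof} of Theorem~\ref{thm-Three}. It suffices to treat $L=3$. For larger $L$, take the direct sum with scalar symbols $z+z^{-1}+v$ for distinct large integers $v$. This preserves Hypotheses A and B, and only adds convergent spectra far away from the given ones.

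For (a) and (b), take $\vartheta<\frac\pi4$, $a_3=-a_1\neq0$ and $\tau_0=\sin\vartheta\,\cot2\vartheta$, which lies in $(0,\cos\vartheta)$. The bracket in $Q_\pm$ is then the same for both signs, namely
$$
Q(E)\;=\;-16\,a_1^2+\frac{4a_1^2\,(E^2-c^2)}{a_1^2+\sin^2\vartheta}\;.
$$
As $Q(0)<0$, we may assume that $Q$ has no zeros on $\DM$. Furthermore $(\tau_\pm-\tau_0)/\tau_\pm=\pm\imath\,\eta^{\mp2}/\sin2\vartheta$. So the main term of \eqref{eq-Osc} is
$$
-\,\frac{2\,Q(E)}{\sin2\vartheta}\;\sin\big((N-1)\vartheta\big)\;.
$$
Fix a closed disc in $\DM$ and its constant $s_0$. Consider a regular set along which $|\sin((N-1)\vartheta)|^{1/N}$ tends to some $s$. By \eqref{eq-Root}, one has on this disc
\begin{equation}
\label{eq-Us}
U=s\,|g|\quad\mbox{if }s>s_0\;,
\qquad\qquad
U\leq s_0\,|g|\quad\mbox{if }s\leq s_0\;.
\end{equation}
Recall that different functions $U$ give different limit measures.

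(a) Let $\vartheta=\frac\pi6$ and $a_1=\frac{\sqrt3}{2}$. Then $s=0$ along $N\equiv1\pmod6$ and $s=1$ along all other $N$, so the limits differ by \eqref{eq-Us}. Multiply the symbol by $2\sqrt3$ and conjugate it by a constant diagonal matrix so that $A$ again has superdiagonal entries $1$. Then $\frac c2$ becomes $3$, the diagonal of $A$ becomes $(3,1,-3)$, and $(b_1,b_2)$ becomes $(-4,-8)$. The resulting blocks are \eqref{eq-Int}.

(b) Let $a_1=1$. Fix an arithmetic progression, an integer $N_1$ and an open interval in $(0,1)$ with rational endpoints. Consider the set of $\vartheta\in(0,\frac\pi4)$ for which $|\sin((N-1)\vartheta)|^{1/N}$ lies in that interval for some $N>N_1$ in the progression. This set is open. It is dense because $|\sin((N-1)\vartheta)|$ takes every value in $[0,1]$ on each closed interval of length $\pi/(N-1)$. By Baire's theorem some $\vartheta$ lies in all of these countably many sets. For this $\vartheta$, every $s\in[0,1]$ occurs along a regular subset of every progression. By \eqref{eq-Us}, the values $s\in(s_0,1]$ give pairwise different limit measures.

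(c) Let $\eta=\frac15(3+4\imath)$, $\tau_0=1$, $a_1=2$ and $a_3=3$. The entries of the symbol are rational, and $\eta$ is not a root of unity since it is not an algebraic integer. The number $(\tau_+-a_1)(\tau_+-a_3)$ is not real, and $a_1a_3\neq0$. Hence $Q_+/Q_-$ is not constant, and $Q_-=\overline{Q_+}\neq0$ on the imaginary axis. Fix an imaginary $E_0\in\DM$ and put $\omega_0=-Q_-(E_0)/Q_+(E_0)\in\TM$.

The sequence $\eta^{2N+2}$ is equidistributed in $\TM$ along every arithmetic progression. So even after a set of density zero is removed from the progression, every $\omega\in\TM$ is the limit of $\eta^{2N+2}$ along a subsequence. By \eqref{eq-Osc} and Hurwitz's theorem, the eigenvalues in $\DM$ converge along this subsequence to the zeros of $\omega Q_++Q_-$. For $\omega=\omega_0$ the point $E_0$ is thus a limit of eigenvalues, while for $\omega\neq\omega_0$ it has a neighbourhood that is eventually free of them. Hence $\spec(H_N)$ diverges.
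\hfill $\Box$

\end{document}
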